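\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{palatino}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf Positive solutions for the Schr\"odinger-Poisson system
with periodic, almost periodic and random potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We are concerned with the system
\[
\left\{
\begin{array}{ll}
-\Delta u + V(x)u + q\phi u = u^{p} & \hbox{in }\RT,\\
-\Delta \phi = u^2 & \hbox{in }\RT.
\end{array}
\right.
\]
Let $V$ be positive and periodic, or almost periodic, with at least one strict local extremum. We prove that there are infinitely many positive solutions of finite energy, for every $2<p<5$ and every $q>0$. The same holds almost surely for ergodic random potentials. No small parameter and no assumption on $\nabla V$ are needed, and the statement is false for $1<p\le 2$.
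\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{SP}\tag{$\mathcal{SP}$}
\left\{
\begin{array}{ll}
-\Delta u + V(x)u + q\phi u = |u|^{p-1}u & \hbox{in }\RT,\\
-\Delta \phi = u^2 & \hbox{in }\RT,
\end{array}
\right.
\end{equation}
where $q>0$, $2<p<5$ and $(u,\phi)\in H^1(\RT)\times\mathcal D^{1,2}(\RT)$. It describes standing waves of a charged field interacting with its own electrostatic potential (see \cite{BF}). We are interested in media which do not become homogeneous at infinity, such as crystals, quasicrystals and random alloys.

For a positive constant $V$, Ruiz \cite{Ru} found a positive solution for all $2<p<5$ and $q>0$. When $p<3$, the Coulomb term has a higher homogeneity than the nonlinearity, and the standard bound on Palais-Smale sequences is lost. In \cite{Ru} a bound is recovered from the Pohozaev identity. Zhao and Zhao \cite{ZZ} used this identity for variable potentials, under conditions on $(\nabla V(x)\mid x)$; see also \cite{LM} for coercive potentials. This approach is not available for a non-constant periodic $V$, since $(\nabla V(x)\mid x)$ is then unbounded from above and from below.

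Accordingly, the results known to us for periodic potentials and a prescribed coupling concern nonlinearities with at least cubic growth \cite{ASS,SM,ZZX,ZZ}, or a small coupling \cite{CX}. In particular, infinitely many solutions, with no information on their sign, are found in \cite{ZZ} for $p>3$. As far as we know, the existence of a single nontrivial solution for $2<p<3$ and an arbitrary given $q$ has remained open. We also know of no existence result for general almost periodic or random potentials, where translation invariance is lost, even for $p>3$.

We answer this question for an open and dense set of periodic potentials, by a method which does not use periodicity. We need two definitions.

Fix a subgroup $G$ of $O(3)$ which leaves $V$ invariant, and assume that the subspace $E$ of its fixed points is not $\{0\}$. The main case is $G=\{{\rm id}\}$, $E=\RT$, where no symmetry is required. Given $R_0,\eta>0$, we say that $\xi\in E$ is an {\it $(R_0,\eta)$-well} of $V$ in $E$ if there is a relatively open set $\Omega\subset E$ such that
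\begin{equation}\label{eq:well}
\xi\in\Omega\subset B_{R_0}(\xi),\qquad V\ge V(\xi)+\eta\quad\hbox{on the boundary of $\Omega$ in $E$}.
\end{equation}
This is the condition of del Pino and Felmer \cite{DF}. A {\it hump} of $V$ is a well of $-V$. If $V$ is continuous, every strict local minimum point is a well for some $R_0,\eta$, and so is every point of a bounded component of a set $\{V<t\}$.

We say that a set $\W\subset\RT$ is {\it rich} if there is $C_0\ge1$ with the following property: for all $d,\Lambda\ge1$ there are finitely many points $\xi_1,\dots,\xi_k\in\W$ such that
\begin{equation}\label{eq:rich}
\min_{j\ne i}|\xi_i-\xi_j|\ge d,\qquad
\Lambda\le\sum_{j\ne i}\frac1{|\xi_i-\xi_j|}\le C_0\Lambda,\qquad\hbox{for all }i.
\end{equation}
Relatively dense sets and sets of positive density are rich (Lemmas \ref{le:rich1} and \ref{le:rich2}). Our hypotheses are:
\begin{itemize}
\item[({\bf V1})] $V$ is bounded and uniformly continuous, and $V_0:=\inf V>0$;
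\item[({\bf V2})] for some $R_0,\eta>0$, either the $(R_0,\eta)$-wells or the $(R_0,\eta)$-humps of $V$ in $E$ form a rich set.
\end{itemize}

\begin{theorem}\label{main}
Assume ({\bf V1-2}). For every $p\in\,]2,5[$ and every $q>0$, problem \eqref{SP} has a sequence of solutions $(u_n,\phi_n)$ with $u_n>0$ and $\|u_n\|_\infty\to\infty$.
\end{theorem}

For almost periodic potentials (in the sense of Bohr), and in particular for periodic ones, a single well or hump is enough.

\begin{theorem}\label{main2}
Assume ({\bf V1}), and suppose that $V-V^\sharp$ vanishes at infinity, where $V^\sharp$ is almost periodic and has a well or a hump in $E$. Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

Among the positive continuous potentials with a given lattice of periods, those having a well in $\RT$ form an open set in the uniform norm. This set is dense, since it contains the Morse functions. The use of $G$ covers further cases. For instance, we can take any positive almost periodic $V$ which is invariant under a nontrivial rotation and is not constant on its axis. This includes all the non-constant layered potentials $V=V(x_1)$ in this class.

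\begin{theorem}\label{main3}
Let $V$ be a random potential, stationary and ergodic under the translations of $\Z^3$, which satisfies ({\bf V1}) almost surely. If, with positive probability, $V$ has a well or a hump in $\RT$, then the conclusion of Theorem \ref{main} holds almost surely.
\end{theorem}

These theorems fail for $1<p\le2$, and ({\bf V1}) alone does not guarantee a solution (Remarks \ref{re:p} and \ref{re:V}). We point out two questions that we do not settle. One is existence for the nowhere dense set of periodic potentials to which Theorem \ref{main2} does not apply. The other is the existence of a solution of least action for $2<p<3$.

The idea of the proof is to turn the long range of the repulsion to our advantage. A very large and very sparse cloud of charges produces a large potential at each of its points, while it exerts almost no force on them. A large potential makes each bump narrow. Since $p>2$, a narrow bump hardly feels its own charge, so it behaves like a semiclassical spike and a well or a hump of $V$ can hold it in place. Thus the solution creates its own semiclassical limit. The price is that the bumps interact at leading order: the frequency of each one is generated by the masses of all the others. We can control this interaction because the mass of a spike of frequency $\omega$ is proportional to $\omega^a$, with $|a|<1$.

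Technically we use a Lyapunov-Schmidt reduction, as in Floer and Weinstein \cite{FW}. The use of the number of bumps in place of a small parameter is due to Wei and Yan \cite{WY}. It has been applied to nonlocal problems with radial coefficients in \cite{DPV,HJX}, where the limit frequency is fixed by the equation. Weighted $L^\infty$ estimates which are uniform in the number of bumps appear in \cite{AW,LNW}. For spikes of \eqref{SP} in the presence of a small parameter, see \cite{IV,RV}.

Theorem \ref{main} is proved in Section \ref{se:general}, and Theorems \ref{main2} and \ref{main3} in Section \ref{se:appl}.

\vspace{0.5cm}
\begin{center}
{\bf NOTATION}
\end{center}

\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\RT)$, and $B_R(x)$ is the open ball of radius $R$ centered at $x$;
\item $\Phi[f]:=\frac1{4\pi|x|}*f$, so that $\phi=\Phi[u^2]$ in \eqref{SP};
\item the indices $i,j$ label the bumps, and $\alpha,\beta\in\{1,2,3\}$;
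\item for $\lambda=(\lambda_{i\alpha})\in\R^{3k}$ we set $|\lambda|:=\max|\lambda_{i\alpha}|$;
\item in Section \ref{se:general}, $\eps>0$ is always sufficiently small. The positive constants $c,C$, and those implied by $O(\cdot)$, may depend on $V,p,q,R_0,\eta,C_0$. They do not depend on $\eps$, nor on the number or the positions of the bumps.
\end{itemize}

\section{The general existence result}\label{se:general}

\subsection{Some preliminary results}

Let $U$ be the positive radial solution in $H^1(\RT)$ of $-\Delta U+U=U^p$. For $\omega>0$ set
\[
U_\omega(x):=\omega^{\frac1{p-1}}U(\sqrt\omega\,x),\qquad
L_\omega:=-\Delta+\omega-pU_\omega^{p-1}.
\]
We use the following classical facts (see \cite{K,CGNT}): $U$ is radially strictly decreasing, it decays exponentially together with its gradient, and
\begin{equation}\label{eq:ker}
\ker L_\omega={\rm span}\{\partial_1U_\omega,\partial_2U_\omega,\partial_3U_\omega\}\qquad\hbox{in }H^2(\RT).
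\end{equation}
By scaling, with $m_0:=\|U\|_2^2$, we have
\begin{equation}\label{eq:a}
L_\omega\partial_\omega U_\omega=-U_\omega,\qquad
\|U_\omega\|_2^2=m_0\,\omega^a,\qquad
a:=\frac2{p-1}-\frac32\in\Big]-1,\frac12\Big[.
\end{equation}
With $C_0$ given by ({\bf V2}), we fix
\[
A:=(2C_0)^{\frac1{1-|a|}},\qquad J:=[A^{-1},A],\qquad \gamma:=\frac1{8\sqrt A}.
\]

\begin{lemma}\label{le:profile}
There are $\kappa_0>0$ and a continuous map $(\omega,\kappa)\mapsto w_{\omega,\kappa}$ from $J\times[0,\kappa_0]$ to $H^2(\RT)$ such that $w_{\omega,0}=U_\omega$, and $w=w_{\omega,\kappa}$ is a positive radial solution of
\begin{equation}\label{eq:w}
-\Delta w+\omega w+\kappa\Phi[w^2]w=w^p
\end{equation}
satisfying $w+|\nabla w|+|\nabla^2w|\le Ce^{-4\gamma|x|}$.
\end{lemma}

\begin{proof}
The map $(w,\kappa)\mapsto-\Delta w+w+\kappa\Phi[w^2]w-w_+^p$ is of class $C^1$ from $H^2_{\rm rad}\times\R$ to $L^2_{\rm rad}$. Its derivative in $w$ at $(U,0)$ is $L_1$, which is invertible on radial functions by \eqref{eq:ker}. The implicit function theorem gives a branch of zeros $W_\kappa$, which are positive for small $\kappa\ge0$ by the maximum principle. We set
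\[
w_{\omega,\kappa}(x):=\omega^{\frac1{p-1}}W_{\kappa'}(\sqrt\omega\,x),\qquad\kappa':=\kappa\,\omega^{\frac2{p-1}-2}.
\]
These functions form a compact subset of $H^2(\RT)$, so they vanish at infinity uniformly. Hence $-\Delta w+16\gamma^2w\le0$ outside a fixed ball, and the bound on $w$ follows by comparison. Interior elliptic estimates give the bounds on the derivatives.
\end{proof}

We now rescale the problem. For $\eps>0$ set
\begin{equation}\label{eq:scale}
u(x)=\eps^{-\frac2{p-1}}v(x/\eps),\qquad
V_\eps(x):=V(\eps x),\qquad
\kappa:=q\,\eps^{\frac{4(p-2)}{p-1}}.
\end{equation}
Since $p>2$, we have $\kappa\to0$ as $\eps\to0$. A positive $u$ solves \eqref{SP} if and only if
\[
S(v):=-\Delta v+\eps^2V_\eps v+\kappa\Phi[v^2]v-v_+^p=0.
\]
Note that $S=I'$, where $I\in C^1(H^1(\RT))$ is given by
\[
I(v):=\frac12\irt\big(|\nabla v|^2+\eps^2V_\eps v^2\big)+\frac\kappa4\irt\Phi[v^2]v^2-\frac1{p+1}\irt v_+^{p+1}.
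\]

\subsection{The approximate solutions}

We take wells (or humps) $\xi_1,\dots,\xi_k$ satisfying \eqref{eq:rich} with $d=\eps^{-4}$ and $\Lambda=4\pi/(m_0\kappa\eps)$. We set
\[
x_i:=\frac{\xi_i}\eps,\qquad D:=\eps^{-5},\qquad K_{ij}:=\frac{\kappa}{4\pi|x_i-x_j|}\quad(i\ne j),
\]
so that
\begin{equation}\label{eq:K}
\min_{j\neq i}|x_i-x_j|\ge D,\qquad 1\le m_0\sum_{j\ne i}K_{ij}\le C_0,\qquad\hbox{for all }i.
\end{equation}
First we choose the frequencies of the bumps.

\begin{lemma}\label{le:freq}
There are $\omega_1,\dots,\omega_k\in J$ such that, with $m_j:=\|w_{\omega_j,\kappa}\|_2^2$,
\begin{equation}\label{eq:freq}
\omega_i=\sum_{j\ne i}K_{ij}m_j,\qquad\hbox{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
For small $\kappa$ and all $\omega\in J$ we have $\frac12m_0\omega^a\le\|w_{\omega,\kappa}\|_2^2\le2m_0\omega^a$. The right hand side of \eqref{eq:freq} is a continuous function on $J^k$, and by \eqref{eq:K} its values lie in $[\frac12A^{-|a|},2C_0A^{|a|}]\subset J$. We conclude by Brouwer's theorem.
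\end{proof}

The frequencies are now fixed. The centers vary in the convex open set
\[
\Y:=\prod_{i=1}^kB_{2R_0/\eps}(x_i).
\]
For $y\in\Y$ we define
\begin{gather*}
r_i:=|x-y_i|,\qquad w_i:=w_{\omega_i,\kappa}(\cdot-y_i),\qquad Z=Z_y:=\sum_iw_i,\\
P:=\eps^2V_\eps+\kappa\Phi[Z^2].
\end{gather*}
The potential $P$ is of order one near the bumps, but only of order $\eps^2$ far from the cloud. For this reason we use a weight $\zeta$ with two rates of decay:
\[
\delta:=\frac{\eps\sqrt{V_0}}2,\qquad
\zeta:=\sum_i\big(e^{-\gamma r_i}+\eps^3e^{-\delta r_i}\big),\qquad
\chi:=\sum_ie^{-2\gamma r_i}.
\]
Clearly $Z\le C\chi$ and $\chi\le\min\{\zeta,\zeta^2\}$.

The cells $\Gamma_i:=\{x\mid r_i\le r_j\hbox{ for all }j\}$ cover $\RT$, and $B_{D/3}(y_i)\subset\Gamma_i$. For $j\ne i$,
\begin{equation}\label{eq:cell}
r_j\ge\tfrac12|y_i-y_j|\ge\tfrac13|x_i-x_j|\qquad\hbox{on }\Gamma_i.
\end{equation}
For $n\ge1$, at most $Cn^3$ points $x_j$ lie within distance $(n+1)D$ of $x_i$. Therefore
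\begin{equation}\label{eq:tail}
\sum_{j\ne i}e^{-\delta r_j}\le C\sum_{n\ge1}n^3e^{-\delta Dn/3}\le\eps^4\qquad\hbox{on }\Gamma_i.
\end{equation}
In particular $\zeta\le C$ on $\RT$, and $\zeta\le C\eps^4$ outside $\bigcup_iB_{D/3}(y_i)$.

\begin{lemma}\label{le:weight}
For every $y\in\Y$ the following properties hold:
\begin{itemize}
\item[i)] $P\ge16\gamma^2$ on each ball $B_{D/3}(y_i)$;
\item[ii)] $P\le C$, $\;\zeta\le CP$, $\;\kappa\Phi[\zeta]\le CP$ and $\chi\le CP\zeta$ on $\RT$;
\item[iii)] if $h\in H^2(\RT)$, $t\ge0$ and $|-\Delta h+Ph|\le tP\zeta$, then $|h|\le2t\zeta$;
\item[iv)] if $|f_j|\le e^{-2\gamma r_j}$ for all $j$, then for all $i$
\[
\Big|\kappa\sum_{j\ne i}\Phi[f_j]-\sum_{j\ne i}K_{ij}\irt f_j\Big|\le C\eps^4(1+r_i)\qquad\hbox{on }\RT.
\]
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ On $B_{D/3}(y_i)$, for $j\ne i$, we have $D/3\le r_j\le2|x_i-x_j|$. By Newton's theorem $\Phi[w_j^2]\ge m_j/(8\pi r_j)$ there. Thus \eqref{eq:freq} gives $P\ge\omega_i/4\ge16\gamma^2$.

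$ii)$ The radial function $e^{-\gamma|x|}+\eps^3e^{-\delta|x|}$ is bounded in $L^1\cap L^\infty$ uniformly in $\eps$. By Newton's theorem its potential is at most $C/(1+|x|)$. Also $\Phi[w_j^2]\ge c/(1+r_j)$. Hence
\[
\kappa\Phi[\zeta]\le C\kappa\sum_j\frac1{1+r_j}\le CP.
\]
The middle term is bounded, by \eqref{eq:K} and \eqref{eq:cell}. Since $Z^2\le C\zeta$, we get $P\le C$. The bound $\zeta\le CP$ follows from $i$ on the balls $B_{D/3}(y_i)$, and from $\zeta\le C\eps^4$ and $P\ge\eps^2V_0$ elsewhere. Finally $\chi\le\zeta^2\le CP\zeta$.

$iii)$ For $b>0$ we have $\Delta e^{-b|x|}\le b^2e^{-b|x|}$ in the weak sense, so
\[
\Delta\zeta\le\sum_j\big(\gamma^2e^{-\gamma r_j}+\delta^2\eps^3e^{-\delta r_j}\big).
\]
We have $\delta^2\le P/4$ everywhere. Where $r_j<D/3$ we have $\gamma^2\le P/4$, and where $r_j\ge D/3$ we have $\gamma^2e^{-\gamma r_j}\le\delta^2\eps^3e^{-\delta r_j}$. So $-\Delta\zeta+P\zeta\ge\frac12P\zeta$. As $\zeta\in H^1(\RT)$, the weak maximum principle applies to $2t\zeta\pm h$.

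$iv)$ Both sums are bounded, by $ii$ and \eqref{eq:K}, so the estimate is trivial where $r_i\ge D/3$. Where $r_i<D/3$ we have, for $j\ne i$,
\[
\Phi[f_j]=\frac1{4\pi r_j}\irt f_j+O(r_j^{-2}),\qquad
\big|r_j-|x_i-x_j|\big|\le r_i+\frac{4R_0}\eps.
\]
By \eqref{eq:cell}, this gives $|\kappa\Phi[f_j]-K_{ij}\irt f_j|\le CK_{ij}(r_i+\eps^{-1})/D$. We sum over $j$ and use \eqref{eq:K}.
\end{proof}

\begin{lemma}\label{le:error}
For every $y\in\Y$ and every $i$ we have, on $\RT$,
\begin{gather}
|Z-w_i|+\big|\kappa\Phi[Z^2-w_i^2]-\omega_i\big|\le C\eps^4(1+r_i),\label{eq:local}\\
\big|S(Z)-\eps^2V_\eps Z\big|\le C\eps^4\chi.\label{eq:error}
\end{gather}
\end{lemma}

\begin{proof}
On $\Gamma_i$ we have $0\le Z-w_i\le Ce^{-2\gamma D/3}\chi\le C\eps^4\chi$. Since $Z\le C$, and $r_i\ge D/3$ outside $\Gamma_i$, this bounds the first term in \eqref{eq:local}. Arguing on each cell, it also gives
\begin{equation}\label{eq:cross}
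\Big|Z^2-\sum_jw_j^2\Big|+\Big|Z^p-\sum_jw_j^p\Big|\le C\eps^4\chi\qquad\hbox{on }\RT.
\end{equation}
By $ii$ of Lemma \ref{le:weight}, it follows that $\kappa\Phi[Z^2-w_i^2]=\kappa\sum_{j\ne i}\Phi[w_j^2]+O(\eps^4)$. Now $iv$ of Lemma \ref{le:weight} and \eqref{eq:freq} complete the proof of \eqref{eq:local}. Finally, by \eqref{eq:w},
\[
S(Z)-\eps^2V_\eps Z=\sum_i\big(\kappa\Phi[Z^2-w_i^2]-\omega_i\big)w_i-\Big(Z^p-\sum_iw_i^p\Big),
\]
and \eqref{eq:error} follows from \eqref{eq:local} and \eqref{eq:cross}.
\end{proof}

\subsection{The linearized problem}

We introduce the norms
\[
\|h\|_*:=\|h/\zeta\|_\infty,\qquad\|g\|_{**}:=\|g/(P\zeta)\|_\infty.
\]
For fixed $\eps$ and any $y\in\Y$, both are equivalent to the norm of the Banach space $X:=\{g\mid e^{\delta|x|}g\in L^\infty(\RT)\}$. We also use the space $X^2:=\{h\in X\mid\Delta h\in X\}$, with the graph norm. It embeds continuously in $H^2(\RT)$.

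Fix a nonzero, radial, radially nonincreasing $\theta\in C_0^\infty(B_1(0))$, and put $T_{i\alpha}:=\partial_\alpha\theta(\cdot-y_i)$. Since $U$ is strictly decreasing and $\kappa$ is small,
\begin{equation}\label{eq:b}
\irt T_{i\alpha}\,\partial_\beta w_i=0\quad(\alpha\ne\beta),\qquad
\irt T_{i\alpha}\,\partial_\alpha w_i=:b_i\ge c.
\end{equation}
The linearization of $S$ at $Z$ is
\[
Lh:=-\Delta h+Ph-pZ^{p-1}h+2\kappa\Phi[Zh]Z.
\]
The last term is not small, because it collects the contributions of all the bumps. The next lemma is the main step of the proof.

\begin{lemma}\label{le:linear}
For every $y\in\Y$ and $g\in X$ there is a unique $(h,\lambda)\in X^2\times\R^{3k}$ such that
\begin{equation}\label{eq:linear}
Lh=g+\sum_{i,\alpha}\lambda_{i\alpha}T_{i\alpha},\qquad\irt h\,T_{i\alpha}=0\quad\hbox{for all }i,\alpha.
\end{equation}
Moreover $\|h\|_*+|\lambda|\le C\|g\|_{**}$.
\end{lemma}

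\begin{proof}
We begin with the estimate. If it fails, there is a sequence $\eps\to0$, with corresponding $y$ and solutions of \eqref{eq:linear}, such that
\[
\|h\|_*+|\lambda|=1,\qquad\|g\|_{**}\to0.
\]
We omit the index of the sequence. Define
\[
\mu_j:=2\irt w_jh,\qquad s_i:=\sum_{j\ne i}K_{ij}\mu_j.
\]
These are the first variations of the masses and of the frequencies. They are uniformly bounded, since $|h|\le\zeta\le C$.

\medskip\noindent{\sc Step 1:} the limit near one bump.

Let $i$ be an arbitrary sequence of indices. Along a subsequence we have $\omega_i\to\omega\in J$, $s_i\to s$ and $\lambda_{i\alpha}\to\bar\lambda_\alpha$. We translate $y_i$ to the origin. By \eqref{eq:tail}, \eqref{eq:local}, $iv$ of Lemma \ref{le:weight} and $\kappa\to0$, we have, locally uniformly,
\[
Z\to U_\omega,\qquad P\to\omega,\qquad2\kappa\Phi[Zh]\to s,\qquad\zeta\to e^{-\gamma|x|}.
\]
Both $h$ and $\Delta h$ are uniformly bounded. So, along a further subsequence, $h\to\bar h$ locally uniformly, where $|\bar h|\le e^{-\gamma|x|}$ and
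\[
L_\omega\bar h+sU_\omega=\sum_\alpha\bar\lambda_\alpha\partial_\alpha\theta,\qquad\irt\bar h\,\partial_\alpha\theta=0.
\]
In particular $\bar h\in H^2(\RT)$. Testing with $\partial_\alpha U_\omega$ gives $\bar\lambda_\alpha=0$. By \eqref{eq:a}, the function $\bar h-s\,\partial_\omega U_\omega$ then lies in $\ker L_\omega$. It is orthogonal to each $\partial_\alpha\theta$, because $\partial_\omega U_\omega$ is radial. By \eqref{eq:ker} we obtain
\begin{equation}\label{eq:hbar}
\bar h=s\,\partial_\omega U_\omega .
\end{equation}
Dominated convergence and \eqref{eq:a} give $\mu_i\to s\,a\,m_0\omega^{a-1}$, while $m_i\to m_0\omega^a$. As the sequence of indices was arbitrary, we have proved that
\begin{equation}\label{eq:mu}
|\lambda|\to0,\qquad\max_j\Big|\frac{\mu_j}{m_j}-a\,\frac{s_j}{\omega_j}\Big|\to0.
\end{equation}

\medskip\noindent{\sc Step 2:} the variations of the frequencies tend to zero.

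Let $\tau:=\max_j|s_j|/\omega_j$. By \eqref{eq:mu} and \eqref{eq:freq}, uniformly in $i$,
\[
|s_i|\le\sum_{j\ne i}K_{ij}m_j\big(|a|\tau+o(1)\big)=\omega_i\big(|a|\tau+o(1)\big).
\]
Hence $\tau\le|a|\tau+o(1)$. Since $|a|<1$, we get $\tau\to0$.

\medskip\noindent{\sc Step 3:} the contradiction.

By Step 2 and \eqref{eq:hbar}, all the limits $\bar h$ of Step 1 vanish. Since $|h|\le C$, it follows that $\max_j\|e^{-2\gamma r_j}h\|_\infty\to0$, and so $Z|h|\le o(1)\chi$. By $ii$ of Lemma \ref{le:weight}, we deduce that $\|\kappa\Phi[Zh]\|_\infty\to0$. Recall also that $Z^{p-1}\le CZ\le C\chi\le CP\zeta$. Therefore
\[
-\Delta h+Ph=g+\sum_{i,\alpha}\lambda_{i\alpha}T_{i\alpha}+pZ^{p-1}h-2\kappa\Phi[Zh]Z
\]
tends to zero in the norm $\|\cdot\|_{**}$. By $iii$ of Lemma \ref{le:weight}, $\|h\|_*\to0$. Together with $|\lambda|\to0$, this contradicts the normalization.

\medskip\noindent{\sc Step 4:} existence and uniqueness.

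Fix $\eps$ and $y$. The operator $L\colon H^2\to L^2$ is a compact perturbation of the isomorphism $-\Delta+P$. Thus
\[
(h,\lambda)\mapsto\Big(Lh-\sum_{i,\alpha}\lambda_{i\alpha}T_{i\alpha},\ \Big(\irt h\,T_{i\alpha}\Big)_{i,\alpha}\Big)
\]
is a Fredholm operator of index zero from $H^2\times\R^{3k}$ to $L^2\times\R^{3k}$. If $h\in H^2$ and $Lh\in X$, then $h$ is bounded, so $-\Delta h+Ph\in X$, and $h\in X^2$ by $iii$ of Lemma \ref{le:weight}. The estimate now shows that the operator is injective, hence bijective. By the same observation, it is an isomorphism from $X^2\times\R^{3k}$ onto $X\times\R^{3k}$.
\end{proof}

\subsection{The reduced functional}

\begin{lemma}\label{le:nonlinear}
There is $\rho_0>0$, independent of $\eps$, such that for every $y\in\Y$ the problem
\begin{equation}\label{eq:projected}
S(Z_y+h)=\sum_{i,\alpha}\lambda_{i\alpha}T_{i\alpha},\qquad\irt h\,T_{i\alpha}=0\quad\hbox{for all }i,\alpha,
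\end{equation}
has a unique solution $(h_y,\lambda(y))\in X^2\times\R^{3k}$ with $\|h_y\|_*\le\rho_0$. This solution is of class $C^1$ in $y$, and
\begin{equation}\label{eq:small}
\|h_y\|_*+|\lambda(y)|\le C\eps^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $S(Z+h)=S(Z)+Lh+N(h)$, where
\[
N(h):=\kappa\Phi[h^2](Z+h)+2\kappa\Phi[Zh]h-\big((Z+h)_+^p-Z^p-pZ^{p-1}h\big).
\]
We have $Z\le C\zeta\le C$, $\kappa\Phi[\zeta]\le CP$ and $\zeta^2\le CP\zeta$. Moreover $t\mapsto t_+^p$ is of class $C^2$. Hence, for $\|h_1\|_*,\|h_2\|_*\le1$,
\begin{equation}\label{eq:N}
\|N(h_1)-N(h_2)\|_{**}\le C\big(\|h_1\|_*+\|h_2\|_*\big)\|h_1-h_2\|_*.
\end{equation}
By \eqref{eq:error}, $\|S(Z)\|_{**}\le C\eps^2$. Let $\mathcal T\colon g\mapsto h$ be the solution operator of Lemma \ref{le:linear}. For a small fixed $\rho_0$, the map $h\mapsto-\mathcal T(S(Z)+N(h))$ is a contraction of $\{\|h\|_*\le\rho_0\}$ into itself. This gives existence, uniqueness and \eqref{eq:small}.

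Now fix $\eps$. The map $S\colon X^2\to X$ is of class $C^1$. So are $y\mapsto T_{i\alpha}\in X$ and $y\mapsto Z_y\in X^2$. For the last one, note that by \eqref{eq:w} the derivatives up to order two of both $w_{\omega,\kappa}$ and $\Delta w_{\omega,\kappa}$ are $O(e^{-4\gamma|x|})$. By Lemma \ref{le:linear}, \eqref{eq:small} and \eqref{eq:N}, the derivative of \eqref{eq:projected} in $(h,\lambda)$ at the solution is an isomorphism. The implicit function theorem gives a local $C^1$ branch of solutions, which coincides with $(h_y,\lambda(y))$ by uniqueness.
\end{proof}

We define the $C^1$ functions
\[
F(y):=I(Z_y+h_y),\qquad M_i(z):=\frac12\irt V(\eps x)\,w_{\omega_i,\kappa}^2(x-z)\,dx.
\]
Since $k$ is very large, an expansion of $F$ itself would be too rough. We estimate each partial derivative separately.

\begin{lemma}\label{le:reduced}
For every $y\in\Y$:
\begin{enumerate}
\item if $\nabla F(y)=0$, then $S(Z_y+h_y)=0$;
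\item $\nabla_{y_i}F(y)=\eps^2\nabla M_i(y_i)+O(\eps^4)$, for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i,\alpha$. Write $\varphi:=\partial_\alpha w_i$, $h:=h_y$, and let $\partial$ denote the derivative with respect to $y_{i\alpha}$. By \eqref{eq:projected},
\[
\partial F=\sum_{j,\beta}\lambda_{j\beta}\irt T_{j\beta}\,(-\varphi+\partial h).
\]
Differentiating the constraints gives $\irt T_{j\beta}\,\partial h=-\irt h\,\partial T_{j\beta}$. This is zero for $j\ne i$, and $O(\eps^2)$ for $j=i$. Moreover
\begin{equation}\label{eq:off}
\sum_{j\ne i}\sum_\beta\irt|T_{j\beta}\,\varphi|\le C\int_{\{r_i\ge D/3\}}|\varphi|\le C\eps^4.
\end{equation}
Using \eqref{eq:b}, we find
\begin{equation}\label{eq:dF}
\partial F=-b_i\lambda_{i\alpha}+O(\eps^2|\lambda|).
\end{equation}
If $\nabla F(y)=0$, this yields $|\lambda|\le C\eps^2|\lambda|$, so $\lambda=0$. This proves point 1.

For point 2 we test \eqref{eq:projected} with $\varphi$. By \eqref{eq:local}, \eqref{eq:error}, \eqref{eq:small}, \eqref{eq:N} and \eqref{eq:off},
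\begin{equation}\label{eq:lambda}
b_i\lambda_{i\alpha}=\eps^2\irt V_\eps w_i\varphi+\irt(Lh)\varphi+O(\eps^4).
\end{equation}
Differentiating \eqref{eq:w}, we get
\[
-\Delta\varphi+\big(\omega_i+\kappa\Phi[w_i^2]-pw_i^{p-1}\big)\varphi+2\kappa\Phi[w_i\varphi]w_i=0.
\]
We test this equation with $h$ and subtract the result from $\irt(Lh)\varphi$:
\begin{align*}
\irt(Lh)\varphi={}&\irt\big(P-\omega_i-\kappa\Phi[w_i^2]\big)h\varphi-p\irt\big(Z^{p-1}-w_i^{p-1}\big)h\varphi\\
&+2\kappa\irt\Phi[Zh](Z-w_i)\varphi+2\kappa\irt\Phi[(Z-w_i)h]\,w_i\varphi.
\end{align*}
We have $|h|+\kappa|\Phi[Zh]|\le C\eps^2$, so the first three terms are $O(\eps^4)$ by \eqref{eq:local}. By $iv$ of Lemma \ref{le:weight}, the function $\kappa\Phi[(Z-w_i)h]$ differs from a constant by at most $C\eps^6(1+r_i)$. Since $\irt w_i\varphi=0$, the last term is $O(\eps^6)$. Finally, $\irt V_\eps w_i\varphi=-\partial_\alpha M_i(y_i)$. Point 2 follows from \eqref{eq:dF} and \eqref{eq:lambda}.
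\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

Let $\sigma=1$ if the points $\xi_i$ are wells, and $\sigma=-1$ if they are humps. Let $\Omega_i\subset E$ be the sets given by \eqref{eq:well} for $\sigma V$. Let $y$ be a minimum point of $\sigma F$ on the compact set $\prod_i\eps^{-1}\overline{\Omega_i}\subset\Y$.

\medskip\noindent{\sc Claim:} $\eps y_i\in\Omega_i$ for all $i$.

Suppose that $\eps y_i$ lies on the boundary of $\Omega_i$ in $E$. Let $y'$ be obtained from $y$ by replacing $y_i$ with $x_i$. By ({\bf V1}) and Lemma \ref{le:profile},
\[
M_i(z)=\tfrac12m_iV(\eps z)+o(1)\qquad\hbox{as }\eps\to0,
\]
uniformly in $z$ and $i$. We integrate point 2 of Lemma \ref{le:reduced} along the segment from $y'$ to $y$, whose length is at most $R_0/\eps$. Since $m_i\ge c$, we get
\begin{align*}
\sigma F(y)-\sigma F(y')&=\eps^2\sigma\big(M_i(y_i)-M_i(x_i)\big)+O(\eps^3)\\
&\ge\eps^2\Big(\frac{m_i\eta}2-o(1)\Big)>0.
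\end{align*}
This contradicts the choice of $y$, and the claim is proved.

\medskip
By the claim, each $\nabla_{y_i}F(y)$ is orthogonal to $E$. On the other hand, $G$ acts diagonally on $\Y$, because it fixes the points $x_i$. The uniqueness in Lemma \ref{le:nonlinear} gives $h_{gz}=h_z\circ g^{-1}$, and hence $F(gz)=F(z)$, for all $g\in G$ and $z\in\Y$. As $y$ is fixed by $G$, so is each $\nabla_{y_i}F(y)$, which therefore belongs to $E$. We conclude that $\nabla F(y)=0$.

By Lemma \ref{le:reduced}, $v:=Z_y+h_y\in H^2(\RT)$ solves $S(v)=0$. By \eqref{eq:small}, $v(y_1)\ge c$. Testing the equation with the negative part of $v$ shows that $v\ge0$, and the strong maximum principle gives $v>0$. Going back through \eqref{eq:scale}, for every small $\eps$ we obtain a positive solution $(u,\Phi[u^2])$ of \eqref{SP} with
\[
\|u\|_\infty\ge c\,\eps^{-\frac2{p-1}}.
\]
Problem \eqref{SP} does not depend on $\eps$, so the theorem follows by letting $\eps\to0$.\hfill$\square$

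\section{Almost periodic and random potentials}\label{se:appl}

Here we verify ({\bf V2}) under the assumptions of Theorems \ref{main2} and \ref{main3}. We then comment on the role of the hypotheses.

\subsection{The almost periodic case}

\begin{lemma}\label{le:rich1}
Suppose that, for some $\ell>0$, every point of $E$ is within distance $\ell$ of a point of $\W$. Then $\W$ is rich.
\end{lemma}

\begin{proof}
Let $d,\Lambda\ge1$, let $e\in E$ be a unit vector, and put $s:=4\ell+2d$. Choose $\xi_j\in\W$ with $|\xi_j-jse|\le\ell$. Then $\frac12s|i-j|\le|\xi_i-\xi_j|\le2s|i-j|$, so these points are $d$-separated. With $H_n:=1+\frac12+\dots+\frac1n$, we have for $1\le i\le k$
\[
\frac{H_{k-1}}{2s}\le\sum_{1\le j\le k,\ j\ne i}\frac1{|\xi_i-\xi_j|}\le\frac{4H_{k-1}}s.
\]
Take the least $k$ such that $H_{k-1}\ge2s\Lambda$. Then $H_{k-1}\le3s\Lambda$, and \eqref{eq:rich} holds with $C_0=12$.
\end{proof}

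\begin{proof}[Proof of Theorem \ref{main2}]
Let $\xi$ be an $(R_0,\eta)$-well of $V^\sharp$ in $E$, with the associated set $\Omega$; the case of a hump is identical. The restriction of $V^\sharp$ to $E$ is a uniform limit of trigonometric polynomials, so it is almost periodic on $E$. Hence the vectors $z\in E$ with $|V^\sharp(\cdot+z)-V^\sharp|\le\eta/8$ on $E$ are relatively dense in $E$. For all such $z$ outside a bounded set, we have $|V(\cdot+z)-V^\sharp|\le\eta/4$ on $\overline\Omega$. Then $\xi+z$ is an $(R_0,\eta/2)$-well of $V$. By Lemma \ref{le:rich1}, ({\bf V2}) holds and Theorem \ref{main} applies.
\end{proof}

\subsection{The random case}

\begin{lemma}\label{le:rich2}
Let $n(R)$ be the number of points of $\Z^3\cap B_R(0)$ which are within distance $1$ of a point of $\W$. If $\limsup_{R\to\infty}n(R)/R^3>0$, then $\W$ is rich.
\end{lemma}

\begin{proof}
We have $n(R)\ge c_1R^3$ for some $c_1>0$ and arbitrarily large $R$. For such an $R$, and for $1\le s\le R$, let $\xi_1,\dots,\xi_k$ be a maximal $s$-separated subset of $\W\cap B_{R+1}(0)$. The balls $B_{s+1}(\xi_j)$ cover the $n(R)$ lattice points, so $k\ge c_2(R/s)^3$. The balls $B_{s/2}(\xi_j)$ are disjoint. Consequently, if $R/s$ is large,
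\[
c_3\frac{R^2}{s^3}\le\frac{k-1}{2R+2}\le\sum_{j\ne i}\frac1{|\xi_i-\xi_j|}\le\frac C{s^3}\int_{B_{5R}(0)}\frac{dx}{|x|}=C_1\frac{R^2}{s^3},
\]
with constants depending only on $c_1$. Given $d,\Lambda\ge1$, we choose $s^3=c_3R^2/\Lambda$. For large $R$, we have $s\ge d$ and $R/s$ is large. So \eqref{eq:rich} holds with $C_0=C_1/c_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may suppose that $V$ has a well with positive probability, the case of a hump being identical. For an integer $n\ge1$ and $z\in\Z^3$, let $\mathcal A_{n,z}$ be the event that $V$ has an $(n,\eta)$-well within distance $1$ of $z$, for some $\eta>1/n$. This condition is open for locally uniform convergence, hence measurable. The union of these countably many events has positive probability. By stationarity, $\mathcal A_{n,0}$ has positive probability for some $n$. By the ergodic theorem, almost surely $\mathcal A_{n,z}$ occurs for a set of $z\in\Z^3$ of positive density. By Lemma \ref{le:rich2}, the $(n,1/n)$-wells then form a rich set, and Theorem \ref{main} applies.
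\end{proof}

\subsection{Two nonexistence remarks}

\begin{remark}\label{re:p}
The restriction $p>2$ is necessary, by an argument of Ruiz \cite{Ru}. Let $1<p\le2$, $V\ge1$ and $q\ge1/4$, and let $(u,\phi)$ solve \eqref{SP}. The second equation gives
\[
\irt|u|^3=\irt(\nabla\phi\mid\nabla|u|)\le\irt\Big(|\nabla u|^2+\frac14\phi u^2\Big).
\]
Testing the first equation with $u$, we then get $\irt(u^2+|u|^3-|u|^{p+1})\le0$. Hence $u=0$.
\end{remark}

\begin{remark}\label{re:V}
Some oscillation of $V$ is necessary. The potential $V(x)=2+\tanh x_1$ satisfies ({\bf V1}). Testing the first equation of \eqref{SP} with $\partial_1u$ gives $\irt(\partial_1V)u^2=0$, so again $u=0$.
\end{remark}

\end{document}
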